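# Exact correlations between dark matter content and neutron star properties: A two-fluid maximum principle

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical surveys find that the dark matter fraction of a neutron star is strongly correlated with its global properties, but that the correlation is lost when several nuclear equations of state (EOSs) are pooled. We derive, in full general relativity, relations that hold whichever EOS is the true one.

For any two barotropic fluids coupled by gravity, adding dark matter to a radially stable star at fixed baryon number moves every baryonic shell inward and raises its density. The baryon number at the onset of collapse also decreases. Both statements hold for cores and halos, at any dark fraction.

For a dark core whose sound speed does not exceed the baryonic one, the maximum mass and the radius at fixed mass $M$ decrease strictly with the dark rest-mass fraction. So does the tidal deformability, under a mild compactness condition. Two such stars on the same stable fixed-mass sequence, with radii $R_1>R_2$, differ in baryon rest mass by less than $4M\ln[(R_1-2M)/(R_2-2M)]$. This bound contains no EOS parameter, and its constant cannot be lowered below $\pi^2/3$.

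## I. Introduction

Neutron stars can collect dark matter (DM) [1]. When the two components interact only through gravity, the star is described by the two-fluid Tolman-Oppenheimer-Volkoff (TOV) equations [2]. A dark core then typically reduces the maximum mass, the radius and the tidal deformability [3]. A softer nuclear EOS has similar effects, which makes the signal hard to interpret.

Thakur et al. [4] studied this problem with four nuclear EOSs and 50,000 fermionic DM samples. For one nuclear EOS they found Kendall rank coefficients of magnitude about 0.9 between the dark fraction and the global properties. They also found higher central baryon densities, which favor direct Urca cooling (see also [5]). The correlations disappeared when the four EOSs were combined. Later work has made both EOSs agnostic [6], found the degeneracy again for future detectors [7], and shown that the core-halo boundary differs from the boundary at which DM starts to raise the maximum mass [8]. These results rest on sampling. Analytic treatments have used special solutions [9].

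More is known in general about radial stability. The particle-number criterion of Ref. [10] has been connected to the two-fluid pulsation equations [11–13]. Saha et al. [14] recently observed, for polytropes, that the first unstable mode has no nodes and moves both fluids together.

Here we show that stability itself fixes the sign of the response to DM. A link between a positive lowest eigenvalue and a maximum principle is classical for scalar elliptic equations [15], but it can fail for coupled systems. Our main step is to write the relativistic two-fluid equations in a form where all couplings have the same sign. To our knowledge, the resulting orderings for general EOSs and the radius bound are new.

Section II states the assumptions and derives the perturbation equations. Section III proves the results and examines their sharpness. Section IV gives our conclusions.

## II. Methodology

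### A. Nuclear matter EOS

We set $G=c=1$ and label the fluids by $i=B,\chi$. Each has number density $n_i$, chemical potential $\mu_i$, sound speed $c_i$, and energy per particle $m_i$ at zero pressure. With $h_i=\ln(\mu_i/m_i)$ and $w_i=\varepsilon_i+P_i=\mu_in_i$,

$$dP_i=w_i\,dh_i,\qquad d\varepsilon_i=\frac{w_i}{c_i^2}\,dh_i,\qquad d\ln n_i=\frac{dh_i}{c_i^2}.\tag{1}$$

We choose no nuclear model. We assume that $c_i$ is continuous and positive for $h_i>0$, and that the surface is polytropic: as $h_i\to0$, $n_i$ is asymptotically proportional to $h_i^{s_i}$ and $c_i^2\simeq h_i/s_i$, with $s_i\ge1$. Arbitrarily steep crossovers are allowed, but exact density jumps are not. The same EOS governs equilibria and perturbations.

### B. Dark matter EOS

The dark EOS is subject only to the same assumptions. One example is the model of Ref. [4], a Fermi gas with vector repulsion:

$$\mu_\chi=E+c_\omega^2n_\chi,\qquad E=\sqrt{k_F^2+m_\chi^2},\qquad n_\chi=\frac{k_F^3}{3\pi^2}.\tag{2}$$

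Here $\mu_\chi c_\chi^2=(E^2-m_\chi^2)/(3E)+\mu_\chi-E$. The first term is at most $E-m_\chi$, so for all $m_\chi$ and $c_\omega$,

$$c_\chi^2\le1-m_\chi/\mu_\chi .\tag{3}$$

### C. Two fluid formalism

The metric is $ds^2=-e^{2\nu}dt^2+e^{2\lambda}dr^2+r^2d\Omega^2$, with $e^{-2\lambda}=1-2m(r)/r$ and $\nu(\infty)=0$. The quantities $\varepsilon$, $P$ and $w$ are sums over both fluids. Equilibrium requires

$$m'=4\pi r^2\varepsilon,\qquad g\equiv\nu'=e^{2\lambda}\Big(\frac m{r^2}+4\pi rP\Big),\qquad \tilde\mu_i\equiv\mu_ie^\nu=\text{const}.\tag{4}$$

Thus $n_i'=-gn_i/c_i^2$. Fluid $i$ ends at a finite radius $R_i$, and $R\equiv R_B$ is the visible radius. The equilibria form a $C^1$ family parametrized by the two central enthalpies. Equations (4) imply

$$(\nu+\lambda)'=4\pi re^{2\lambda}w,\qquad (r^2e^{\nu-\lambda}g)'=4\pi r^2e^{\nu+\lambda}(\varepsilon+3P).\tag{5}$$

We define $W=4\pi r^2e^{\nu+\lambda}/g$ and $A=g(2/r+\lambda')-g'$. By Eq. (5),

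$$A=g^2+\frac{4g}r-4\pi e^{2\lambda}(\varepsilon+3P)=g^2+e^{2\lambda}\Big(\frac{4m}{r^3}-4\pi\varepsilon+4\pi P\Big).\tag{6}$$

Since $\varepsilon$ decreases outward, $4\pi r^3\varepsilon\le3m$. Hence $A$ is positive, and it is bounded.

The particle numbers are $N_i=\int4\pi r^2e^\lambda n_i\,dr$. We measure the composition by

$$M_B=m_BN_B,\qquad f=m_\chi N_\chi/M .\tag{7}$$

The rest-mass fraction $f$ differs from the fraction $F_\chi$ of Ref. [4] by internal-energy and binding terms. We use $f$ because sequences of fixed $F_\chi$ do not turn exactly at the onset of instability [14].

The dimensionless tidal deformability $\Lambda$ follows from the regular solution of [4,16]

$$H''+\Big(\frac2r+g-\lambda'\Big)H'+\Big[4\pi e^{2\lambda}\Big(5\varepsilon+9P-\frac{\varepsilon'}g\Big)-\frac{6e^{2\lambda}}{r^2}-4g^2\Big]H=0,\tag{8}$$

where $-\varepsilon'/g=\sum_iw_i/c_i^2$. We use Hartle's first-order form [17], $H'=\gamma H+\kappa u$ and $u'=2gH$, with $\gamma=[\ln(ge^{-\nu-\lambda})]'$ and $\kappa=2e^{2\lambda}/(r^2g)$. Eliminating $u$ gives

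$$H''-(\gamma+\kappa'/\kappa)H'-[\kappa(\gamma/\kappa)'+2g\kappa]H=0 .$$

This is Eq. (8), because Eq. (5) gives $\gamma/\kappa=2\pi r^2w-m/r-r^2g^2e^{-2\lambda}$. With $H=ge^{-\nu-\lambda}\zeta$ the system becomes

$$u'=2\alpha\zeta,\qquad\zeta'=2\beta u,\qquad\alpha=g^2e^{-\nu-\lambda},\qquad\beta=\frac{e^{\nu+3\lambda}}{r^2g^2}.\tag{9}$$

The regular solution starts as $\zeta\propto r$ and $u\propto r^4$. Both functions are positive and increasing.

### D. Perturbations and stability

A perturbation is a pair of functions $\delta h_i$, continuous on $[0,R_i]$ and $C^1$ in the interior. The symbol $\delta$ denotes a change at fixed $r$. The Einstein equations give

$$\delta m'=4\pi r^2\delta\varepsilon,\qquad\delta\lambda=\frac{e^{2\lambda}\delta m}r,\qquad\delta\nu'=e^{2\lambda}\Big[\frac{1+2rg}{r^2}\delta m+4\pi r\,\delta P\Big],\tag{10}$$

with $\delta m(0)=\delta\nu(\infty)=0$.

Let $D_i(r)$ be $\tilde\mu_i$ times the change in the number of particles $i$ inside $r$. It equals $\tilde\mu_i\delta N_i$ for $r\ge R_i$, and for $r<R_i$ it obeys

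$$D_i'=gWw_i\,(\delta h_i/c_i^2+\delta\lambda).\tag{11}$$

Summing over $i$ and using Eq. (5), we find

$$D_B+D_\chi=e^{\nu+\lambda}\delta m,\qquad\delta M=\tilde\mu_B\delta N_B+\tilde\mu_\chi\delta N_\chi .\tag{12}$$

The second relation is the usual first law. Next define

$$\eta_i=\frac{D_i}{gWw_i},\qquad p_i=w_i\delta h_i+\frac{D_i}W,\qquad \mathcal F_i=-(\delta h_i+\delta\nu)' .\tag{13}$$

For a shell enclosing a fixed number of particles $i$, $\eta_i$ is the *inward* displacement and $p_i$ is the change in pressure. The quantity $\mathcal F_i$ measures the net outward force. We extend $p_i$ beyond $R_i$ as $\tilde\mu_i\delta N_i/W$.

If $\delta N_i=0$, l'Hôpital's rule and Eq. (11) give

$$\eta_i(R_i)=-\frac{\delta h_i(R_i)}{g(R_i)}=-\delta R_i,\qquad \lim_{r\to R_i}\frac{p_i}{w_i}=0 .\tag{14}$$

By Eq. (12), $p\equiv p_B+p_\chi=\delta P+g\,\delta m/(4\pi r^2)$. The last of Eqs. (10) therefore reads

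$$\delta\nu'=S+g\,\delta\lambda,\qquad S\equiv e^{2\lambda}\Big(\frac{\delta m}{r^2}+4\pi rp\Big).\tag{15}$$

In these variables Eq. (11) becomes

$$\eta_i'+\Big(\frac2r+\lambda'\Big)\eta_i=\frac{p_i}{w_ic_i^2}+\delta\lambda .\tag{16}$$

Differentiating $p_i/w_i=\delta h_i+g\eta_i$ gives $(p_i/w_i)'=-\mathcal F_i-S-A\eta_i+gp_i/(w_ic_i^2)$. Since $e^\nu w_i=\tilde\mu_in_i$, this is

$$-(e^\nu p_i)'=e^\nu w_i\,(\mathcal F_i+S+A\eta_i).\tag{17}$$

Every coefficient on the right of Eqs. (16) and (17) is positive.

*Equilibrium perturbations* are those with $\mathcal F_i=0$. They are the tangent vectors to the TOV family, and they satisfy $\delta h_i+\delta\nu=\delta\ln\tilde\mu_i$. For them, Eq. (17) and $[\ln(We^{-\nu})]'=A/g$ give

$$(Wp_i)'=Ww_i\,(A\,\delta h_i/g-S).\tag{18}$$

For any two perturbations, labeled 1 and 2, integration by parts gives

$$\begin{aligned}Q_{12}&\equiv\sum_i\int_0^{R_i}D_i^{(1)\prime}(\delta h_i+\delta\nu)^{(2)}dr\\&=\sum_i\int_0^{R_i}D_i^{(1)}\mathcal F_i^{(2)}dr+\sum_i\tilde\mu_i\delta N_i^{(1)}(\delta h_i+\delta\nu)^{(2)}\big|_{R_i}.\end{aligned}\tag{19}$$

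The $\delta\nu$ part of the first line equals $-\int_0^\infty e^{\nu+\lambda}\delta m^{(1)}\delta\nu^{(2)\prime}dr$. On inserting Eqs. (10) and (11), the terms in $\delta m^{(1)}\delta P^{(2)}$ cancel, leaving

$$Q_{12}=\int_0^\infty\Big[gW\sum_i\frac{w_i}{c_i^2}\delta h_i^{(1)}\delta h_i^{(2)}-e^{\nu+3\lambda}\frac{1+2rg}{r^2}\delta m^{(1)}\delta m^{(2)}\Big]dr .$$

This form is symmetric. Two equilibrium perturbations thus obey the Maxwell relation

$$\sum_i\delta N_i^{(1)}\delta\tilde\mu_i^{(2)}=\sum_i\delta N_i^{(2)}\delta\tilde\mu_i^{(1)}.\tag{20}$$

A radial mode has $\delta N_i=0$ and $\mathcal F_i=\omega^2e^{2\lambda-2\nu}\eta_i$. Hence $Q\equiv Q_{11}$ is the numerator of the Rayleigh quotient for $\omega^2$, and we adopt the standard energy criterion (see Ref. [12]):

- A star is **stable** if $Q>0$ for every nonzero perturbation with $\delta N_B=\delta N_\chi=0$.
- It is **marginal** if $Q\ge0$ for these perturbations and one of them is an equilibrium perturbation, called a zero mode.

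The maximum-mass star ending a stable sequence of fixed $N_\chi$ is marginal. A stable star has no zero mode, by Eq. (19). Therefore $(N_B,N_\chi)$ are local coordinates on the stable equilibria, and by Eq. (12) so are $(M,f)$.

## III. Results and Discussion

We first treat the addition of DM at fixed baryon number, which needs no assumption on the relative stiffness or extent of the fluids. We then turn to fixed gravitational mass.

Call a perturbation **compressive** if, for both fluids, $p_i>0$ on $[0,R_i)$ and $\eta_i>0$ on $(0,R_i)$. Equations (12) and (15) then give $\delta m>0$, $S>0$ and $\delta\nu'>0$ inside the star, and $\delta\nu\le0$ everywhere. If $\delta N_i=0$, Eq. (16) also gives $\eta_i(R_i)>0$.

**Lemma 1 (maximum principle).** *In a stable star, every nonzero perturbation with $\delta N_i\ge0$ and bounded $\mathcal F_i\ge0$ for both fluids is compressive. A marginal star has a compressive zero mode.*

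*Proof.* Regard $\mathbf p=(p_B,p_\chi)$ as an element of $C[0,R_B]\oplus C[0,R_\chi]$, extended by $Wp_i=D_i=\text{const}$ beyond $R_i$. Integrating Eq. (16) outward gives

$$D_i(r)=n_i(r)\int_0^r\Big[Wp_i\Big(\frac1{n_i}\Big)'+4\pi\bar re^{2\lambda}\mu_i\,(D_B+D_\chi)\Big]d\bar r .\tag{21}$$

The first contribution is bounded by $\sup|Wp_i|$ and tends to $W(R_i)p_i(R_i)$ at the surface. The second is a Volterra term with a bounded nonnegative kernel. Iteration therefore defines a bounded map $\mathbf p\mapsto(D_B,D_\chi)$ that preserves nonnegativity. Near the center, $D_i=O(r^3)\|\mathbf p\|$.

Integrating Eq. (17) inward gives $\mathbf p=T\mathbf p+\mathbf q$, where

$$\begin{aligned}(T\mathbf p)_i&=e^{-\nu}\int_r^{R_i}e^\nu w_i(S+A\eta_i)\,d\bar r,\\ q_i&=e^{-\nu}\Big[\frac{e^{\nu(R_i)}\tilde\mu_i\delta N_i}{W(R_i)}+\int_r^{R_i}e^\nu w_i\mathcal F_i\,d\bar r\Big].\end{aligned}\tag{22}$$

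The operator $T$ preserves nonnegativity. Its integrand is bounded by a constant times $\|\mathbf p\|$, so $T$ is compact by the Arzelà-Ascoli theorem. The Krein-Rutman theorem [18] states that such an operator, if its spectral radius $\varrho$ is positive, has a nonzero eigenvector $\mathbf p\ge0$ with eigenvalue $\varrho$.

This eigenvector defines an admissible perturbation. To see this, put $t=R_i-r$ and suppose $p_i=O(t^\sigma)$ with $\sigma\ne s_i$. Equation (21) gives $D_i=O(t^{\min(\sigma,s_i)})$, and $T$ adds one power of $t$. Starting from $\sigma=0$, and lowering $\sigma$ slightly if it meets $s_i$, we reach $p_i=O(t^{s_i+1})$ in finitely many steps. Then $\eta_i$ has a finite surface limit, $\delta h_i=p_i/w_i-g\eta_i$ is continuous, and $\delta N_i=0$.

For this perturbation Eq. (17) gives $\mathcal F_i=(\varrho^{-1}-1)(S+A\eta_i)$. Hence

$$Q=(\varrho^{-1}-1)\sum_i\int_0^{R_i}D_i(S+A\eta_i)\,dr,$$

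and the sum is strictly positive.

In a stable star it follows that $\varrho<1$. Any perturbation with $\mathbf q\ge0$ then has $\mathbf p=\sum_{k\ge0}T^k\mathbf q\ge0$.

In a marginal star it follows that $\varrho\le1$. A zero mode satisfies $T\mathbf p=\mathbf p$, so $\varrho=1$ and the nonnegative eigenvector is itself a zero mode.

It remains to prove strict positivity. In both cases $e^\nu p_i$ is nonincreasing, so at least one $p_i$ is positive near the center. Then $S>0$ there, and Eq. (22) makes both $p_i$ positive there. Equation (21) gives $D_i>0$ on $(0,R_i)$, and Eq. (22) gives $p_i>0$ on $[0,R_i)$. ∎

**Theorem 1 (compression).** *In any stable star, with a dark core or a halo, increasing $N_\chi$ at fixed $N_B$ moves every baryonic shell inward and raises its density. In particular,*

$$\frac{\partial R}{\partial N_\chi}\Big|_{N_B}<0,\qquad\frac{\partial n_B(0)}{\partial N_\chi}\Big|_{N_B}>0 .$$

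*Proof.* Apply Lemma 1 with $\mathcal F_i=0$, $\delta N_B=0$ and $\delta N_\chi>0$, and use Eq. (14). ∎

Lemma 1 also gives $\partial n_B(0)/\partial N_B>0$ at fixed $N_\chi$. The baryon number at which the center reaches a given density therefore decreases with $N_\chi$. This applies to the thresholds for direct Urca cooling, hyperons and quarks.

**Theorem 2 (collapse threshold).** *Along any $C^1$ curve of marginal stars parametrized by $N_\chi$, with cores or halos, $dN_B/dN_\chi<0$.*

*Proof.* For the compressive zero mode, Eq. (14) gives

$$a_i\equiv-\delta\ln\tilde\mu_i=g(R_i)\eta_i(R_i)-\delta\nu(R_i)>0 .$$

Apply Eq. (20) to this mode and the tangent to the curve, and then use the first law:

$$\frac{dN_B}{dN_\chi}=-\frac{a_\chi\tilde\mu_\chi}{a_B\tilde\mu_B}<0,\qquad\frac{dM}{dN_\chi}=\tilde\mu_\chi\Big(1-\frac{a_\chi}{a_B}\Big).\tag{23}$$

∎

A halo can raise the maximum gravitational mass [8,14]. Theorem 2 shows that the critical baryon number falls even then.

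At fixed $M$, adding DM requires removing baryons, and the two effects compete. Let $X=w_\chi/w$. By Eq. (1), where both fluids are present,

$$X'=-gX(1-X)\,(c_\chi^{-2}-c_B^{-2}).\tag{24}$$

We say that a star has a **soft dark core** if $R_\chi\le R$, $c_\chi\le c_B$ for $r<R_\chi$, and $X$ is not constant throughout the star. The last requirement is automatic when $R_\chi<R$.

For the model (2), a condition on nuclear matter alone is sufficient. Let $\mu_*$ be the baryon chemical potential at $R_\chi$. Since $\mu_\chi/\mu_B$ is constant, Eq. (3) gives $c_\chi^2\le1-\mu_*/\mu_B$. Suppose that $\Gamma_B=d\ln P_B/d\ln n_B\ge2$ inside the dark core. Then $d(P_B/n_B)=(1-1/\Gamma_B)\,d\mu_B\ge d\mu_B/2$ as the density increases, so

$$\mu_Bc_B^2=\Gamma_BP_B/n_B\ge\mu_B-\mu_* .$$

Thus *a fermionic core with $R_\chi<R$ is soft for all $m_\chi$ and $c_\omega$ whenever $\Gamma_B\ge2$ within it.*

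**Theorem 3 (observable correlations).** *For stars with a soft dark core:*

*(a) Every stable star satisfies*

$$\frac{\partial\ln(R-2M)}{\partial M_B}\Big|_M>\frac1{4M},\qquad\frac{\partial\ln(R-2M)}{\partial f}\Big|_M<-\frac{m_B}{4\mu_*}.\tag{25}$$

*(b) Every stable star with $5m+4\pi r^3P\le2r$ throughout satisfies $\partial\Lambda/\partial f|_M<0$.*

*(c) Along a marginal curve as in Theorem 2, $dM/dN_\chi<0$. The maximum mass therefore decreases strictly with $f$.*

The extra condition in (b) is $rg\le2$. At the surface it reads $M/R\le2/5$. In the interior it holds wherever $(5+3P/\varepsilon)\,m/r\le2$.

The proof uses one further estimate.

**Lemma 2.** *In a star with a soft dark core, every compressive equilibrium perturbation with $\delta N_\chi=0$ satisfies*

$$\Delta\equiv\delta\ln\tilde\mu_B-\delta\ln\tilde\mu_\chi>\frac{\delta M}{4Re^{\nu(R)}}\ge0 .\tag{26}$$

*Proof.* Put $\varphi=\delta\ln\tilde\mu_\chi-\delta\nu$ and $J=W(A\varphi/g-S)$. Then $\delta h_\chi=\varphi$ in the core, and $\delta h_B=\varphi+\Delta$ throughout the star. Integrating Eq. (18) for the baryons gives

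$$0\le\delta M=\int_0^Rw_BJ\,dr+K\Delta,\qquad K\equiv\int_0^R\frac{w_BWA}g\,dr>0 .\tag{27}$$

In the core, Eq. (18) gives $w_\chi J=(Wp_\chi)'$. Therefore

$$\int_0^{R_\chi}w_BJ\,dr=-\int_0^{R_\chi}\Big(\frac{w_B}{w_\chi}\Big)'Wp_\chi\,dr\le0 .$$

The boundary terms vanish by $W(0)=0$ and Eq. (14). The sign follows from Eq. (24), and it is strict if $R_\chi=R$, since $X$ is not constant.

Outside the core, $\varphi$ decreases from $\varphi(R_\chi)=-g\eta_\chi<0$, and $S>0$. Hence $J<0$ there. Equation (27) now gives $K\Delta>\delta M$.

To bound $K$, define

$$U=\frac{4\pi re^{2\lambda}w}g=\frac{4\pi r^3(\varepsilon+P)}{m+4\pi r^3P}\le3 .$$

Equation (6) gives $rA/g\le4-U+rg$. Using $w_B\le w$, $U(4-U)\le4$ and $e^{-\lambda}\le1$, we obtain

$$K\le\int_0^Re^{\nu-\lambda}\,U(4-U+rg)\,dr\le4\int_0^Re^\nu(1+rg)\,dr=4Re^{\nu(R)} .$$

∎

*Proof of Theorem 3(a).* Let perturbation 1 add baryons at fixed $N_\chi$. It is compressive by Lemma 1. Let perturbation 2 be an equilibrium perturbation at fixed $M$. Equations (12) and (20) give

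$$\delta M^{(1)}\,\delta\ln\tilde\mu_B^{(2)}=\tilde\mu_B\,\delta N_B^{(2)}\,\Delta^{(1)} .$$

There is no halo, so $\tilde\mu_B=m_Be^{\nu(R)}=m_B\sqrt{1-2M/R}$. Lemma 2 then yields

$$\frac M{R(R-2M)}\frac{\partial R}{\partial M_B}\Big|_M=e^{\nu(R)}\frac{\Delta^{(1)}}{\delta M^{(1)}}>\frac1{4R},$$

which is the first inequality. At fixed $M$, the first law and $\tilde\mu_\chi/\tilde\mu_B=m_\chi/\mu_*$ give $dM_B=-(m_B/\mu_*)M\,df$. The second inequality follows.

*Proof of (b).* We first show that increasing $f$ at fixed $M$ moves mass inward. Define a trial perturbation by

$$\hat\eta=-\frac{e^\nu}{r^2}\int_0^r\frac{\bar r^2e^{-\nu}X'}g\,d\bar r\ge0,\qquad\delta h_B=-X-g\hat\eta,\qquad\delta h_\chi=1-X-g\hat\eta .\tag{28}$$

Equations (1) and (24) give $\delta P=-wg\hat\eta$ and $\delta\varepsilon=\varepsilon'\hat\eta-wX'/g=(r^2w\hat\eta)'/r^2$. Thus

$$\delta m=4\pi r^2w\hat\eta,\qquad p=0,\qquad\delta M=0 .$$

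It follows that $\delta\lambda=(g+\lambda')\hat\eta$ and $\hat\eta'+(2/r+\lambda')\hat\eta=\delta\lambda-X'/g$. Substituting in Eqs. (13) and (11), we find

$$\mathcal F_i=-S-A\hat\eta\le0,\qquad(D_\chi-gWw_\chi\hat\eta)'=gWw_\chi(1-X)\Big[\frac{1-X}{c_\chi^2}+\frac X{c_B^2}\Big]>0 .$$

Integrating the second relation over the core gives $\delta N_\chi>0$.

Now take the equilibrium perturbation with the same $\delta N_B$ and $\delta N_\chi$. It has $\delta M=0$ and $\delta f>0$. Subtracting the trial leaves a perturbation with $\delta N_i=0$ and bounded $\mathcal F_i\ge0$, to which Lemma 1 applies. The equilibrium perturbation therefore has $p\ge0$ and $\delta m\ge0$, with $\delta m$ not identically zero.

For this perturbation Eq. (15) gives $S\ge\delta\lambda/r$, $\delta\nu\le0$ and $\delta\ln g=\delta\lambda+S/g$. The coefficients in Eq. (9) then obey

$$\begin{aligned}\delta\ln\alpha&=\frac{2S}g+\delta\lambda-\delta\nu\ge\delta\lambda\ge0,\\-\delta\ln\beta&=\frac{2S}g-\delta\lambda-\delta\nu\ge\Big(\frac2{rg}-1\Big)\delta\lambda\ge0 .\end{aligned}$$

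The ratio $Y=u/\zeta$ satisfies $Y'=2\alpha-2\beta Y^2$. At any fixed $r_0>R$ its variation is

$$\zeta^2\,\delta Y\big|_{r_0}=2\int_0^{r_0}(\zeta^2\delta\alpha-u^2\delta\beta)\,dr>0 .\tag{29}$$

The exterior metric is unchanged, so $H'/H=\gamma+2\beta Y$ increases at $r_0$.

Outside the star, $H\propto H_++3\Lambda M^5H_-$, where $H_+\simeq r^2$ and $H_-\simeq r^{-3}$ depend only on $M$ [16]. The growing part is present because $\zeta$ increases. The Wronskian $H_+H_-'-H_+'H_-$ never vanishes and is negative at large $r$. Hence $H'/H$ has a negative derivative with respect to $\Lambda$, and $\delta\Lambda<0$.

*Proof of (c).* Lemma 2, applied to the compressive zero mode, gives $\Delta=a_\chi-a_B>0$. The claim follows from Eq. (23). ∎

Equation (25) can be integrated. Consider two stars of mass $M$ with $f_1<f_2$, joined by a sequence of stable stars of that mass with soft dark cores. Then $R_1>R_2$, and

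$$\boxed{\;0<\frac{M_{B,1}-M_{B,2}}M<4\ln\frac{R_1-2M}{R_2-2M},\qquad f_2-f_1<\frac{4\mu_*^{\max}}{m_B}\ln\frac{R_1-2M}{R_2-2M}\;}\tag{30}$$

Here $\mu_*^{\max}$ is the supremum of $\mu_*$ along the sequence. The case $f_1=0$ is included as an endpoint. The first bound limits the baryon mass displaced by DM using only the mass and the two radii.

Four points help to interpret these results.

- **Rank correlations.** Along such a sequence the Kendall coefficient between $f$ and $R$ is exactly $-1$. Under the condition in (b), so is the coefficient between $f$ and $\Lambda$. The weak pooled coefficients of Ref. [4] compare stars with different EOSs. Real stars share one nuclear EOS and, for a single dark species, one dark EOS, so the ordering holds even when both are unknown.

- **Size of the bound.** For $M=1.4\,M_\odot$ and radii of 12.1 and 12.0 km, Eq. (30) gives $M_{B,1}-M_{B,2}<0.051\,M$. If $\mu_*\le1.5\,m_B$, it gives $f_2-f_1<0.076$. The bound is weak at kilometer precision and becomes informative near 0.1 km.

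- **Sharpness and central density.** Take $P_\chi(h)=\theta P_B(h)$ with equal central enthalpies, so that $X=\theta/(1+\theta)$ is constant. The Cauchy-Schwarz inequality gives $\sum_iw_i\delta h_i^2/c_i^2\ge(\delta\varepsilon)^2/\sum_i(w_i/c_i^2)$. A two-fluid star is therefore stable whenever the one-fluid star with the same total profiles is stable.

  In this example Eq. (28) has $\hat\eta=0$ and is an exact equilibrium perturbation. It gives $\delta R=-X/g(R)$ and, by Eq. (18), $\tilde\mu_B\delta N_B=-XK$. Hence

  $$\frac{\partial\ln(R-2M)}{\partial M_B}\Big|_M=\frac{Re^{\nu(R)}}{MK},\qquad\frac{\partial n_B(0)}{\partial f}\Big|_M<0 .$$

  Choose the causal EOS $n_B\propto\mu_B-m_B$. In weak fields the star is a stable polytrope of index one, with $4\pi\,d\varepsilon/dh=\pi^2/R^2$. Equation (11) then gives $K\to(1-X)\pi^2R/3$. Slightly lowering the central dark enthalpy produces soft cores with $R_\chi<R$ and nearly the same derivatives. Letting $\theta\to0$ shows that the constant 4 in Eq. (25) cannot be replaced by any number below $\pi^2/3\simeq3.29$.

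  The same example shows that the rise of central baryon density with dark fraction at fixed $M$, reported in Ref. [4], is not universal. The universal statement is Theorem 1, at fixed $N_B$.

- **Excluding halos is not enough.** Take a free neutron gas and the DM of Eq. (2) with $c_\omega>0$, again with equal central enthalpies. At fixed $\mu_\chi$, the expression for $c_\chi^2$ below Eq. (2) decreases with $E$. Since $E<\mu_\chi$, we have $c_\chi^2>(1-e^{-2h})/3=c_B^2$. At low density the total adiabatic index tends to $5/3$, so the star is stable. Exchanging the fluids in Theorem 3(b) gives $\partial\Lambda/\partial f|_M>0$. By continuity this sign persists for $R_\chi$ slightly below $R$.

## IV. Conclusions

Radial stability implies a maximum principle for relativistic two-fluid stars. As a result, DM added at fixed baryon number compresses every baryonic shell, and the baryon number at collapse decreases, for cores and halos alike.

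For soft dark cores, the trends of radius, maximum mass and tidal deformability found by sampling in Ref. [4] become strict inequalities in the rest-mass fraction $f$. They hold up to the onset of instability, with the stated compactness condition in the case of $\Lambda$. They cover all parameters of the fermionic model whenever $\Gamma_B\ge2$ inside the dark core. Equation (30) adds a quantitative constraint that survives the uncertainty in both EOSs.

The results concern cold, nonrotating fluids coupled only by gravity. Finite comparisons require a connected stable sequence, so disconnected twin branches are not ordered against each other. We have not checked the softness condition for the four tabulated EOSs of Ref. [4], and we make no claim about the C-Love relation. The bounds constrain differences in dark content between stars of equal mass; they do not determine the dark fraction of a single star.

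## References

[1] I. Goldman and S. Nussinov, Phys. Rev. D **40**, 3221 (1989).

[2] F. Sandin and P. Ciarcelluti, Astropart. Phys. **32**, 278 (2009).

[3] J. Ellis et al., Phys. Rev. D **97**, 123007 (2018).

[4] P. Thakur, T. Malik, A. Das, T. K. Jha, and C. Providência, arXiv:2308.00650.

[5] A. Ávila et al., arXiv:2309.03894.

[6] A. Karan, T. Malik, A. K. Saha, C. Providência, and R. Mallick, arXiv:2607.03840.

[7] N. Kunert et al., arXiv:2602.19627.

[8] D. Rafiei Karkevandi, A. Ayriyan, and A. Sedrakian, arXiv:2609.38055.

[9] M. Estrada and S. E. Perez Bergliaffa, arXiv:2608.20185; Z.-Y. Li, W.-Z. Jiang, and D. Sun, arXiv:2610.06934.

[10] A. B. Henriques, A. R. Liddle, and R. G. Moorhouse, Phys. Lett. B **251**, 511 (1990).

[11] B. Kain, arXiv:2007.04311.

[12] D. A. Caballero, J. L. Ripley, and N. Yunes, arXiv:2408.04701.

[13] T.-S. Chen, X.-D. Zhou, H. Feng, and K. Zhang, arXiv:2512.01640.

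[14] A. K. Saha, R. Das, and R. Mallick, arXiv:2612.38932.

[15] H. Berestycki, L. Nirenberg, and S. R. S. Varadhan, Commun. Pure Appl. Math. **47**, 47 (1994).

[16] T. Hinderer, Astrophys. J. **677**, 1216 (2008).

[17] J. B. Hartle, Astrophys. J. **150**, 1005 (1967).

[18] M. G. Krein and M. A. Rutman, Usp. Mat. Nauk **3**(1), 3 (1948); K. Deimling, *Nonlinear Functional Analysis* (Springer, 1985), Sec. 19.
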